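# Privacy-Preserving Histograms with Arbitrary Cells

Claude

*Autonomous unpublished manuscript*

## Abstract

Chawla, Dwork, McSherry and Talwar showed that Voronoi-based histograms of data from a well-rounded region prevent an adversary from isolating any respondent. Their proof tracks the shape of every cell through the recursion. We give a short, self-contained proof that only counts the cells. It shows that every data-independent partition into $2^{O(d)}$ cells is private, and it improves the privacy parameter of their randomized construction from doubly to singly exponential in the depth.

## 1 Introduction

A census bureau that publishes a histogram reveals roughly where its respondents lie. Chawla et al. [2] proposed to call such a release private if it does not let an adversary *isolate* anyone, that is, name a point much closer to one respondent than to the crowd. They proved this for recursive histograms of uniform data on a hypercube. The main theorem of Chawla, Dwork, McSherry and Talwar [3] extends the guarantee to well-rounded convex regions, subdivided by Voronoi diagrams.

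The proof in [3] has four parts:

- Estimates for spherical caps and cones show that volume grows quickly inside a round cell (Lemma 2.1 and Corollary 2.2 there).
- Voronoi cells of well-spread, covering centers are round (Lemma 2.3).
- Random centers are well-spread and covering (Lemma 2.4).
- A reduction quoted from [2] turns volume growth in every cell into privacy.

We show that the second and third parts, whose proofs are omitted in [3], are unnecessary. Once all respondents but one are fixed, a histogram with $M$ cells can take only $M$ values. This observation reduces privacy to volume growth in the *whole region*, and that follows by shrinking the region toward one of its points.

### 1.1 Summary of Results

**Review of Isolation.** The real database RDB consists of points $X_1,\dots,X_n\in\mathbb R^d$. An *isolator* is a possibly randomized algorithm that reads the histogram and outputs a guess $q\in\mathbb R^d$. We write $B(q,r)$ for the closed ball of radius $r$ about $q$. An integer $t$ with $2\le t\le n$ is fixed throughout.

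**Definition 1.1.** [2] *For $c\ge1$, the point $q$ **$c$-isolates** $X_i$ if $B(q,c\|q-X_i\|)$ contains fewer than $t$ database points.*

**Histograms for Round Distributions.** A convex set $S$ is *$k$-well-rounded of radius $R$* if $B(p,R/k)\subseteq S\subseteq B(p,R)$ for some $p$. The sanitizer of [3] starts with the single cell $S$. At each of at most $s$ steps, it picks centers in every cell $C$ holding more than $t$ points, and cuts $C$ into their Voronoi regions. It publishes the cells and their exact counts. The centers do not depend on the data, and are picked in one of two ways.

- *Method (1).* If $C$ has radius $R_C$, meaning that it lies in a given ball of that radius, pick centers at pairwise distance at least $R_C/4$ until every point of $C$ is within $R_C/4$ of one.
- *Method (2).* Pick $4d\,8^d$ centers uniformly at random from $C$.

**Theorem 1.1.** *Let RDB be drawn i.i.d. and uniformly from a $k$-well-rounded set, and let $c>1$. Given the histogram, any isolator $c$-isolates some database point with probability at most*

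$$(t-1)\,M^2\left(\frac{2k}{c-1}\right)^d,$$

*where $M=9^{ds}$ for Method (1) and $M=(4d\,8^d)^s$ for Method (2). For Method (1), the factor $M^2$ can be replaced by $16^{ds}$. If the isolator is also told the points in a fixed set of indices, the same bounds hold for isolating any of the remaining points.*

In both methods $M\le32^{ds}$. Thus $c=1+4k\cdot32^{2s}$ gives probability at most $(t-1)2^{-d}$, independent of $n$. For constant $k$ and $s$ this is the theorem of [3]: a constant $c$, and success probability $2^{-\Omega(d)}$.

The explicit parameters of [3] are also recovered. For Method (1), that paper takes $c=4k^2 16^s$ and obtains the volume ratio $2d\,2^{-d/2}$. With the same $c$ and $s\ge1$, our bound is at most $(t-1)(32/63)^d$, which is smaller for all $t\le1.39^d$. For Method (2), it takes $c=4k_s^2$, where each step replaces the roundness $k_\ell$ by $O(k_\ell^2)$. Our $c$ is $k\,2^{O(s)}$.

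The dependence on $t$ is suppressed in [3], but some dependence is unavoidable. For $n=t$ points in a ball, guessing the center succeeds with probability tending to 1 as $t\to\infty$.

**Other "Nice" Distributions.** Section 3 applies the same argument to cubes, spheres, Gaussians and mixtures. It is not needed for Theorem 1.1. We do not revisit the separate results in Section 3 of [3] on shifted grids and distance approximation.

### 1.2 Related Work

The model, the constructions and the use of volume growth come from [2, 3]. The authors of [3] also have a related manuscript [4], of which we have seen only the abstract. We know of no later proof of their theorem.

Cohen and Nissim [5] study a related notion, predicate singling out, and show that a count is safe because it has few possible values. Guessing an entire histogram in that way would cost a factor growing with $n$. We guess only the cell of one respondent, and then sum over respondents in the manner of Stone's lemma on nearest neighbors [6]. Shrinking a convex set toward a point to bound a volume from below is a standard device; see, e.g., [1]. To our knowledge, what is new here is Lemma 2.2 and its consequence that the shapes of the cells are irrelevant.

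## 2 Histogram Sanitizations for Round Distributions

We first show that the data distribution expands (Section 2.1), then that expansion makes any histogram with few cells private (Section 2.2). It remains only to count the cells (Section 2.3).

### 2.1 Expansion of convex regions

The following is the volume condition of [2], stated for a distribution.

**Definition 2.1.** *A distribution $\mu$ is **$(c,\epsilon)$-expanding relative to** a set $S$ if, for all $q$ and all $r\ge 0$,*

$$B(q,cr)\supseteq S\qquad\text{or}\qquad\mu(B(q,r))\le\epsilon\,\mu(B(q,cr)).$$

**Lemma 2.1.** *Let $S$ have diameter at most $D$, and let $C\subseteq S$ be convex, with volume at least that of a ball of radius $a>0$. For every $c>1$, the uniform distribution $\mu$ on $C$ is $(c,\epsilon)$-expanding relative to $S$, with $\epsilon=\big(\frac{D}{(c-1)a}\big)^d$.*

*Proof.* We may assume that $B(q,r)$ contains a point $x\in C$. Put $\lambda=(c-1)r/D$, so that $B(q,cr)\supseteq B(x,\lambda D)$. If $\lambda\ge1$, this ball contains $S$. Otherwise it contains $x+\lambda(C-x)$, which is a subset of $C$ by convexity and has measure $\lambda^d$. Hence

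$$\mu(B(q,r))\le(r/a)^d=\epsilon\lambda^d\le\epsilon\,\mu(B(q,cr)).\qquad\square$$

For a $k$-well-rounded set we may take $D=2R$ and $a=R/k$, which gives $\epsilon=(2k/(c-1))^d$.

### 2.2 Privacy for arbitrary cells

The key lemma compares $c$-isolation with $1$-isolation. Note that

$$\text{no point $q$ can $1$-isolate more than $t-1$ database points,}\tag{1}$$

because the ball about $q$ through the farthest of them contains them all.

**Lemma 2.2.** *Let RDB be drawn i.i.d. from a distribution $\mu$ on $S$ that is $(c,\epsilon)$-expanding relative to $S$. Fix any partition of $S$ into at most $M$ measurable cells. An isolator who sees the cell counts $c$-isolates some point with probability at most $(t-1)M^2\epsilon$.*

*Proof.* First suppose that the guess $q$ is determined by the points other than $X_i$, and condition on those points. Let $\rho$ be the distance from $q$ to the $(t-1)$-th nearest of them. Then $q$ $c$-isolates $X_i$ exactly when $\|q-X_i\|<\rho/c$, and $1$-isolates it exactly when $\|q-X_i\|<\rho$. For $r<\rho/c$, the ball $B(q,cr)$ misses a database point and so does not contain $S$. Therefore $\mu(B(q,r))\le\epsilon\,\mu(B(q,cr))$. Letting $r\uparrow\rho/c$ gives

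$$\Pr[q\text{ $c$-isolates }X_i]\le\epsilon\,\Pr[q\text{ $1$-isolates }X_i].\tag{2}$$

Now fix the isolator's coins. Let $q_{i,a}$ be the guess it would make if $X_i$ were moved to cell $a$. This is determined by the points other than $X_i$, and it is the actual guess when $a$ is the cell of $X_i$. By the union bound and (2), the success probability is at most

$$\sum_{i,a}\Pr[q_{i,a}\text{ $c$-isolates }X_i]\;\le\;\epsilon\;\mathbb E\,\#\{(i,a):q_{i,a}\text{ $1$-isolates }X_i\}.$$

Fix the database and a pair of cells $a,b$. Moving a point from $b$ to $a$ produces the same counts whichever point is moved. So $q_{i,a}$ is the same guess for all $X_i$ in cell $b$, and by (1) it $1$-isolates at most $t-1$ of them. There are at most $M^2$ pairs $a,b$, so the set on the right has at most $(t-1)M^2$ elements. $\square$

If the isolator also knows the points in a fixed set of indices, let $i$ range over the remaining indices only. The known points are never moved, and the proof is unchanged.

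### 2.3 Voronoi-based histograms

*Proof of Theorem 1.1.* Choose centers in advance for all $s$ levels, including in cells that the sanitizer will not subdivide, and condition on these choices. The published histogram is then a function of the counts in the level-$s$ cells, so we may give those counts to the isolator.

In Method (2), a cell has at most $4d\,8^d$ children. In Method (1), the open balls of radius $R_C/8$ about the centers are disjoint and lie in a ball of radius $9R_C/8$, so a cell has at most $9^d$ children. Thus there are at most $M$ level-$s$ cells, and Lemmas 2.1 and 2.2 give the displayed bound.

It remains to obtain the sharper constant for Method (1). Shrink a cell $C$ toward one of its centers by a factor of 16. The image lies in $C$ and within $R_C/8$ of that center, hence in its Voronoi region, up to boundary. So every level-$s$ cell is convex and has volume at least $16^{-ds}\,\mathrm{Vol}(S)$. By Lemma 2.1, its uniform distribution is $(c,\epsilon')$-expanding relative to $S$, with $\epsilon'=16^{ds}(2k/(c-1))^d$.

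Condition on the isolator's coins, the cell of $X_i$ and all the other points. This fixes the actual guess $q$ and leaves $X_i$ uniform in its cell, so (2) holds for $q$ with $\epsilon'$ in place of $\epsilon$. Summing over the unknown points $X_i$ and using (1) bounds the success probability by $(t-1)\epsilon'$. $\square$

Our parameter $c$ still grows with $s$. The question in [3] of stopping this growth altogether is not settled here.

## 3 Histograms for Other "Nice" Distributions

Lemma 2.2 asks nothing of the cells, so a new distribution requires only a proof of expansion. When $M=2^{O(d)}$ and $t=2^{o(d)}$, each estimate below gives success probability $2^{-\Omega(d)}$ for a constant $c$. This covers Method (2) at constant depth, with centers drawn from the data distribution conditioned on the cell. For bounded regions it also covers Method (1).

### 3.1 Cubes and spheres

The cube $[-1,1]^d$ has diameter $2\sqrt d$, and the unit ball has volume at most $(2\pi e/d)^{d/2}$. So Lemma 2.1 applies to the cube with $D/a=\sqrt{2\pi e}$.

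**Lemma 3.1.** *For $d\ge2$ and $c>1+\pi^2$, the uniform distribution on the unit sphere $S$ is $\big(c,(\pi^2/(c-1))^{d-1}\big)$-expanding relative to $S$.*

*Proof.* We may assume that there is a point $x\in B(q,r)\cap S$. If $(c-1)r\ge2$, then $B(q,cr)\supseteq S$. Otherwise put $\theta=\pi r$ and $\lambda=(c-1)/(2\pi)$, so that $\lambda\theta<1$. The set $B(q,r)\cap S$ lies in the cap of angular radius $\theta$ about $x$, while $B(q,cr)$ contains the cap of angular radius $\lambda\theta$.

A cap of angular radius $\theta$ has measure proportional to $\int_0^\theta\sin^{d-2}\phi\,d\phi$. Since $\sin\lambda\phi\ge(2\lambda/\pi)\sin\phi$ for $0\le\phi\le\theta$, the larger cap has at least $(2\lambda/\pi)^{d-1}$ times the measure of the smaller. $\square$

### 3.2 Gaussians and mixtures

**Lemma 3.2.** *For every integer $j\ge1$, the standard Gaussian $\gamma$ is $(16^j,2^{-jd})$-expanding relative to $K=B(0,2\sqrt d)$.*

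*Proof.* By iteration it suffices to treat $j=1$. Let $g$ be the density of $\gamma$. Pairing $u$ with $-u$ gives

$$\gamma(B(q,\lambda r))=\lambda^d g(q)\int_{\|u\|\le r}\cosh(\lambda\,q\cdot u)\,e^{-\lambda^2\|u\|^2/2}\,du.$$

If $r\le\sqrt d/4$, passing from $\lambda=1$ to $\lambda=4$ multiplies this by at least $4^de^{-d/2}\ge2^d$.

Now let $r>\sqrt d/4$. If $\|q\|\le8r$, then $B(q,16r)\supseteq K$. Otherwise translate $B(q,r)$ by $8r$ toward the origin. It stays inside $B(q,16r)$, and the squared norm of each of its points drops by at least $2(8r)(7r)-64r^2>3d$. Its measure therefore grows by a factor of at least $e^{3d/2}\ge 2^d$. $\square$

The Chernoff bound gives $\gamma(K)\ge1-(2e^{-3/2})^d\ge1-2^{-d}$. The next corollary, with $\eta=2^{-d}$, thus covers a spherical Gaussian as well as mixtures of all the distributions above.

**Corollary 3.3.** *Let RDB be drawn from a mixture of $\mu_1,\dots,\mu_J$, where each $\mu_j$ is $(c,\epsilon)$-expanding relative to a set $S_j$ with $\mu_j(S_j)\ge1-\eta$. Condition on any assignment of indices to components in which each component supplies at least $t$ points. Given the counts in $M$ fixed cells, an isolator $c$-isolates some point with probability at most $(t-1)M^2\epsilon+Jt\eta$.*

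*Proof.* After conditioning, the points are still independent. For $X_i$ from component $j$, let $E_i$ be the event that $S_j$ contains at least $t-1$ of the other points. This event is determined by those points, and on it a ball holding at most $t-2$ of them cannot contain $S_j$. So (2) holds with $E_i$ added to the event on its left.

The rest of the proof of Lemma 2.2 then bounds by $(t-1)M^2\epsilon$ the probability of isolating some $X_i$ for which $E_i$ holds. Except with probability $Jt\eta$, the first $t$ points of each component $j$ lie in $S_j$, and then every $E_i$ holds. $\square$

The same proof applies when each component is sanitized separately, as suggested in [3], with $M$ the total number of cells.
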